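\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[$\A^1$-cylindrical varieties over countable fields]{Families of $\A^1$-cylindrical varieties over countable fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dubouloz and Kishimoto proved that, over an uncountable field of characteristic zero, a family whose general closed fibers contain open subsets $Z\times\A^1$ has a geometric generic fiber with the same property. We show that their statement holds over a field of characteristic zero if and only if the field has infinite transcendence degree. In particular, it fails over $\overline{\Q}$. Our second result is that every recursively enumerable union of closed subsets of $\A^r_{\Q}$ is the locus of $\A^1$-cylindrical fibers of a smooth family. For instance, there is a smooth family whose fiber over a complex number $s$ is $\A^1$-cylindrical exactly when $s$ is algebraic.
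\end{abstract}

\maketitle

\section*{Introduction}

An \emph{$\A^1$-cylinder} in a variety is a nonempty open subset isomorphic to a product $Z\times\A^1$, and varieties having one are said to be \emph{$\A^1$-cylindrical}. Cylinders govern additive group actions on affine varieties and on affine cones \cite{KPZ}, and much work has gone into deciding which varieties contain them; see the survey \cite{CPPZ}.

A basic problem is to understand how this property varies in a family $f:X\to S$. Suppose that the general closed fibers are $\A^1$-cylindrical. Does $X$ contain a relative cylinder after an \'etale base change? For families of smooth complex affine surfaces, a positive answer was given in \cite{GMM} and \cite{DK16}. Dubouloz and Kishimoto \cite[Theorem 1]{DK} then obtained it in every dimension, over uncountable fields of characteristic zero. Their proof identifies the geometric generic fiber with a sufficiently transcendental closed fiber, so it gives no information over number fields or over $\overline{\Q}$. The generic equivalence theorem of Kraft and Russell \cite{KR} carries a hypothesis of the same kind.

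One might expect this restriction to come only from the method. It is true that cylindrical fibers can be dense without being general, because the Brauer class of a conic bundle can vanish along Noether--Lefschetz loci; compare \cite{HPT}. But by theorems of Andr\'e \cite{An} and Maulik--Poonen \cite{MP}, Noether--Lefschetz loci never exhaust the algebraic points of the base. Our first result shows that a restriction on the field is nevertheless necessary, and determines it exactly.

\begin{thm}\label{thm:fields}
For a field $k$ of characteristic zero, the following are equivalent:

a) The transcendence degree of $k$ over $\Q$ is infinite.

b) For every dominant morphism $f:X\to S$ of geometrically integral $k$-varieties whose general closed fibers $X_s$ are $\A^1$-cylindrical over $\kappa(s)$, the generic fiber becomes $\A^1$-cylindrical over a finite extension of $k(S)$.

If the transcendence degree is finite, then b) fails, over an open subset of $\A^1_k$, both for a smooth quasi-projective family of rational varieties and for a family of normal projective varieties.
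\end{thm}

This raises the question of which sets occur as loci of cylindrical fibers. For a family defined over $\Q$, listing all relative cylinders over all base changes shows that the locus of geometrically cylindrical fibers is the union of a computable sequence of constructible sets. For unions of closed subsets of affine space, there is no other constraint.

\begin{thm}\label{thm:loci}
Let $(V_n)_{n\geq1}$ be a sequence of closed subsets of $\A^r_{\Q}$ whose equations are produced by an algorithm. Then there is a smooth quasi-projective morphism $f:X\to\A^r_{\Q}$, with geometrically integral and rational fibers, such that for every field $k$ of characteristic zero and every $s\in k^r$,
\[
X_s\text{ is $\A^1$-cylindrical over }k\quad\Longleftrightarrow\quad s\in\bigcup_{n\geq1}V_n(k).
\]
\end{thm}

For $r=1$, the complex numbers with cylindrical fiber can thus be the algebraic numbers, the algebraic integers, or the primes. Our examples have large dimension. We do not know whether b) holds over $\overline{\Q}$ for families whose fibers are affine, or both smooth and projective.

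The fibers are built from a product $\PP^1\times Y$, where $Y$ is a quadric bundle carrying a large group $\Gamma$ generated by Vieta involutions. We blow up a center $C$ and remove the proper transform of a divisor containing it. We prove that the result contains a cylinder if and only if some $\Gamma$-translate of $C$ has the least possible degree over the base of the quadric bundle. The group and the center can be chosen so that this condition expresses the solvability of any given system of polynomial equations in the ring $\Z[s]$.

Several ingredients have precedents. Blowing up a center inside an invariant subvariety on which a discrete group acts by affine transformations is an idea of Lesieutre \cite{Le}; see also \cite{DO}. The reduction of divisor classes by Vieta involutions follows Cantat and Oguiso \cite{CO}. Unramified classes on conic and quadric bundles go back to \cite{AM} and \cite{CTO}. We use such a class to prove an incompressibility property, in the spirit of \cite{KM}. It strengthens, for our varieties, the observation made in the introduction of \cite{CPPZ} that the section at infinity of a cylinder is ruled whenever it is exceptional.

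Section 1 collects preliminaries on cylinders and Galois cohomology. In Section 2 we study the quadric bundle and prove the criterion for the existence of a cylinder. In Section 3 we attach a family to a system of equations. Theorems \ref{thm:fields} and \ref{thm:loci} are deduced in Sections 4 and 5. Only the last section uses a result from logic, namely Denef's description of the Diophantine subsets of a polynomial ring over $\Z$.

\section{Preliminaries}

All fields have characteristic zero and all varieties are separated. We identify a prime divisor on a normal variety with its valuation.

\subsection{Cylinders and rulings}

A \emph{ruling} of a finitely generated field extension $\Omega/K$ is a presentation $\Omega=F(\tau)$, where $K\subset F$ and $\tau$ is transcendental over $F$. The closed points of $\PP^1_F$ then define discrete valuations of $\Omega$.

\begin{lem}\label{lem:valuative}
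A normal integral $K$-variety $X$ is $\A^1$-cylindrical over $K$ if and only if $K(X)/K$ has a ruling $F(\tau)$ for which all closed points of $\A^1_F$ are prime divisors of $X$.
\end{lem}

\begin{proof}
A cylinder $Z\times\A^1$ gives such a ruling with $F=K(Z)$. Conversely, let $Z$ be a model of $F$. The birational map $Z\times\A^1\dashrightarrow X$ is an open immersion on the open set of points where it induces an isomorphism of local rings. This set contains $\A^1_F$, hence all of $Z\times\A^1$ after shrinking $Z$.
\end{proof}

In particular, cylindricity is preserved by isomorphisms in codimension one.

\subsection{Recollection on Galois cohomology}

Cohomology is \'etale cohomology with coefficients in $\Z/2$. In this subsection, fields contain $\sqrt{-1}$. The class of $b\in M^*$ in $H^1(M)$ is written $(b)$. We use the following standard facts; see \cite[Part I, \S\S 7 and 9]{GMS} for (H2) and (H3), and \cite{EL} for (H4).

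\begin{itemize}
\item[(H1)] If $M$ has transcendence degree less than $n$ over an algebraically closed field, then $H^n(M)=0$.
\item[(H2)] A class in $H^n(F(\tau))$ whose residues at all closed points of $\A^1_F$ vanish comes from $H^n(F)$.
\item[(H3)] The cohomology ring of $\kappa(\!(u_1)\!)\cdots(\!(u_n)\!)$ is the exterior algebra over $H^*(\kappa)$ on the classes $(u_1),\dots,(u_n)$.
\item[(H4)] If the form $\langle1,b_1,\dots,b_n\rangle$ is isotropic over $M$, then $(b_1)\cup\dots\cup(b_n)=0$ in $H^n(M)$.
\end{itemize}

Let $m\geq2$ and let $P=(\PP^1)^m$, with affine coordinates $z_1,\dots,z_m$, over an algebraically closed field $k_1$. Let
\[
g=\sum_{I\in\{0,1,2\}^m}g_Iz^I
\]
be a polynomial whose coefficients $g_I\in k_1$ are algebraically independent over $\Q$. It defines a smooth connected hypersurface $\Sigma\subset P$ with trivial canonical bundle. In particular, $k_1(\Sigma)$ does not embed over $k_1$ in a purely transcendental extension of $k_1$. We write $\eta_P$ and $\eta_\Sigma$ for the two generic points.

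\begin{lem}\label{lem:beta}
Some class $\beta\in H^m(P\setminus\Sigma)$ has nonzero image in $H^m(k_1(P))$.
\end{lem}

\begin{proof}
Extending an algebraically closed ground field is injective on the cohomology of function fields, by specialization. So we may assume that $k_1$ is algebraic over $\Q(g_I)$. Suppose that the lemma is false. The group $H^m(P\setminus\Sigma)$ is finite, so it restricts to zero on $\{gh\neq0\}\subset\A^m$ for some nonzero polynomial $h$. Taking a norm and clearing denominators, we can choose $h\in\Z[g_I,z]$. The same vanishing then holds in singular cohomology whenever the $g_I$ are given algebraically independent complex values.

Put $\mathbf 1=(1,\dots,1)$. Fix algebraically independent positive real values of the $g_I$ with $I\neq\mathbf 1$. Let $g_{\mathbf 1}=-N$, where $N>0$ is transcendental over these values. The leading coefficient $h_0(z)$ of $h$ as a polynomial in $N$ is nonzero. Choose $\varrho\in\R_{>0}^m$ so that one monomial of $h_0$ dominates the sum of the others on the torus $\mathbb T=\{|z_i|=\varrho_i\}$. For large $N$, neither $h$ nor $g$ vanishes on $\mathbb T$, and $g(\varrho)<0$.

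The set $\Delta=\{z\in\R_{>0}^m\mid g(z)<0\}$ is relatively compact in $\R_{>0}^m$, because $g/z^{\mathbf 1}+N$ has positive coefficients and contains all the monomials $z_i^{\pm1}$. Hence $\Delta$ is a closed submanifold of $(P\setminus\Sigma)(\C)$, of real codimension $m$. It meets $\mathbb T$ transversally in the single point $\varrho$. Its dual class is therefore nonzero on $\mathbb T\subset\{gh\neq0\}$, a contradiction.
\end{proof}

\begin{lem}\label{lem:vanishing}
Let $M\supset k_1$ be a field with a henselian valuation which is trivial on $k_1$, and let $k_1(P)\to M$ be a $k_1$-embedding. If the image of $\beta$ in $H^m(M)$ is nonzero, then the center of the valuation on $P$ is $\eta_P$ or $\eta_\Sigma$.
\end{lem}

\begin{proof}
Suppose that the center $c$ is another point. The henselization $\OO$ of $\OO_{P,c}$ maps to the valuation ring of $M$, and $H^m(\OO)=H^m(\kappa(c))=0$ by (H1). This settles the case $c\notin\Sigma$. If $c\in\Sigma$, let $\pi$ be a local equation of $\Sigma$. In the Gysin sequence
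\[
H^m(\OO)\longrightarrow H^m(\OO[1/\pi])\longrightarrow H^{m-1}(\OO/\pi)=H^{m-1}(\kappa(c)),
\]
the last group vanishes too, since $\kappa(c)$ has transcendence degree at most $m-2$. So $\beta$ already vanishes on $\OO[1/\pi]$.
\end{proof}

\section{Cylinders in modifications of a quadric bundle}\label{sec:quadric}

Let $k_0$ be a field and let $m\geq2$. We fix a polynomial $f_0\in k_0[z_1,\dots,z_m]$ which is monic of degree two in each variable, and two nonzero linear forms $f_1,f_2\in k_0[z_1,\dots,z_m]$. Let
\[
K=k_0(g_I,\lambda_1,\dots,\lambda_5),
\]
where the $g_I$ and the $\lambda_i$ are indeterminates. Put $f_3=f_4=1$, $f_5=g$ and $\lambda_0=1$. We regard every $f_i$ as a section of $\OO_P(2,\dots,2)$ and define $Y\subset\PP^5_K\times P$ by
\begin{equation}\label{eq:Y}
\sum_{i=0}^5\lambda_if_i(z)\,x_i^2=0.
\end{equation}
It is geometrically integral of dimension $m+4$, and the generic fiber $Q$ of $Y\to P$ is a smooth quadric fourfold. We set $W=\PP^1\times Y$ and denote by $t$ the affine coordinate on the first factor. The hyperplane classes of the factors with coordinates $t$, $x$ and $z_i$ are denoted by $H_t$, $H_x$ and $H_i$.

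\subsection{Vieta involutions}

Equation \eqref{eq:Y} is quadratic in each $z_i$. Exchanging its two roots defines a birational involution $\sigma_i$ of $Y$. Let $\Gamma$ be the group generated by $\sigma_1,\dots,\sigma_m$. It acts birationally on $W$, fixing $t$ and $x$.

\begin{lem}\label{lem:vieta}
The variety $Y$ is normal, its class group is generated by $H_x,H_1,\dots,H_m$, and $K_Y=-4H_x$. Each $\sigma_i$ is an isomorphism in codimension one. It fixes $H_x$ and the $H_j$ with $j\neq i$, and
\begin{equation}\label{eq:vieta}
\sigma_i^*H_i=-H_i+2\sum_{j\neq i}H_j+2H_x.
\end{equation}
\end{lem}

\begin{proof}
The sections $f_0$ and $f_3$ have no common factor and $g$ is generic. So the $f_i$ vanish simultaneously only in codimension at least three, and no divisor of $Y$ maps to a subset of codimension at least two in $P$. Over the generic point of a prime divisor of $\A^m$, the form \eqref{eq:Y} has rank at least three. Over the generic point of $\{z_i=\infty\}$ it reduces to $f_0x_0^2+\lambda_5gx_5^2$, which is irreducible since $\lambda_5$ is an indeterminate. Thus the fibers over points of codimension one are integral. It follows that the hypersurface $Y$ is regular in codimension one, hence normal. It also follows that its class group is generated by $\mathrm{Pic}(P)$ and the generator $H_x$ of $\mathrm{Pic}(Q)$. Adjunction gives $K_Y$.

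Let $\pi_i:Y\to\PP^5\times(\PP^1)^{m-1}$ forget $z_i$. It is finite of degree two away from the common zero locus $N_i$ of the three coefficients of \eqref{eq:Y} with respect to $z_i$. Where $x_5\neq0$, this locus has codimension at least three because $g$ is generic. The form $\sum_{j\leq4}\lambda_jf_jx_j^2$ is irreducible, so $N_i\cap\{x_5=0\}$ has codimension at least two in $\{x_5=0\}$. Hence $\pi_i^{-1}(N_i)$ has codimension at least two in $Y$, and $\sigma_i$ is regular on its complement by normality. Finally $H_i+\sigma_i^*H_i=\pi_i^*\pi_{i*}H_i$, which is \eqref{eq:vieta}.
\end{proof}

\subsection{The section at infinity of a ruling}

The section at infinity of a cylinder is usually an exceptional divisor over the ambient variety, which makes cylinders hard to classify. On $W$ this does not happen.

\begin{prop}\label{prop:infinity}
For every ruling $F(\tau)$ of $K(W)/K$, the valuation $w_\infty$ of the point $\infty\in\PP^1_F$ is trivial on $K(Y)$. In particular, it is a prime divisor of $W$.
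\end{prop}

\begin{proof}
The extensions $K(W)/K$ and $F/K$ are regular. So we may extend scalars and assume that $K=k_1(\lambda_1,\dots,\lambda_5)$, where $k_1$ is an algebraic closure of $k_0(g_I)$. Put $\Omega=K(W)$. With $\beta$ as in Lemma \ref{lem:beta}, let
\[
\Lambda=(\lambda_1)\cup(\lambda_2)\cup(\lambda_3)\cup(\lambda_4),\qquad\alpha=\beta\cup\Lambda\in H^{m+4}(\Omega).
\]

\emph{Step 1: the residue of $\alpha$ vanishes at every discrete valuation $w$ of $\Omega$ trivial on $K$.} If the center of $w$ on $P$ is $\eta_P$, then $\alpha$ comes from the subfield $K(P)$ of the valuation ring. By Lemma \ref{lem:vanishing}, applied to the completion, the only other case to consider is that of center $\eta_\Sigma$. The residue is then $w(g)\,\partial\beta\cup\Lambda$, where $\partial\beta\in H^{m-1}(k_1(\Sigma))$ is the residue of $\beta$. We may assume that $w(g)$ is odd. By \eqref{eq:Y}, the form $\sum_{i\leq4}\lambda_if_ix_i^2$, whose coefficients are units, takes a value of odd valuation. Its reduction is therefore isotropic over the residue field of $w$. By (H4), the product of the four classes $(\lambda_if_i/f_0)$, $1\leq i\leq4$, vanishes over that field. On the other hand, $\partial\beta\cup(f_i/f_0)\in H^m(k_1(\Sigma))=0$ by (H1). Hence $\partial\beta\cup\Lambda=0$ over the residue field.

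\emph{Step 2: five valuations detecting $\alpha$.} Normalize $x_0=1$. Put $y_i=\lambda_ix_i^2$ and $\kappa=k_1(z,t)$, so that $\sum f_iy_i=0$. Fix $j\in\{0,\dots,4\}$. The field $\Omega$ is generated over $\kappa$ by the nine elements
\[
x_1,\dots,x_5\quad\text{and}\quad y_i/y_5\quad(0\leq i\leq4,\ i\neq j).
\]
They are algebraically independent by a dimension count. In particular, $\Omega$ is purely transcendental over $k_1$. Let $\Omega_j$ be the field of iterated Laurent series over $\kappa$ in the four ratios $y_i/y_5$, followed by $x_1,\dots,x_5$. Its natural valuation $v_j$ is henselian, with residue field $\kappa$ and lexicographically ordered value group $\Z^5\times\Z^4$. On $\Omega$, the first component $v^\flat:\Omega^*\to\Z^5$ of $v_j$ is the monomial valuation in $x_1,\dots,x_5$ which is trivial on $\kappa(y_1,\dots,y_5)$. It does not depend on $j$.

The relation $\sum f_iy_i=0$ gives $v_j(y_j/y_5)=0$, and $v_j(\lambda_i)\equiv v_j(y_i)$ modulo $2$. Consequently:
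\begin{itemize}
\item[(i)] modulo $2$, the values $v_j(\lambda_0),\dots,v_j(\lambda_5)$ are pairwise distinct, except that $v_j(\lambda_j)\equiv v_j(\lambda_5)$;
\item[(ii)] the values $v_j(\lambda_1),\dots,v_j(\lambda_4)$ are linearly independent modulo $2$.
\end{itemize}
Since $\beta\neq0$ in $H^m(\kappa)$, it follows from (ii) and (H3) that $\alpha\neq0$ in $H^{m+4}(\Omega_j)$.

\emph{Step 3: specialization at infinity.} By Step 1 and (H2), $\alpha$ comes from a class $\alpha_F\in H^{m+4}(F)$, which is nonzero by Step 2. So $\alpha$, and with it $\beta$, is nonzero over $F(\!(1/\tau)\!)$. By Lemma \ref{lem:vanishing}, the center of $w_\infty$ on $P$ is $\eta_P$ or $\eta_\Sigma$. The second case would embed $k_1(\Sigma)$ in $F\subset\Omega$, which is impossible.

Let $(x',z')\in Y(F)$ be the specialization at $\infty$ of the generic point of $Y$. We have just seen that $z'$ defines an embedding $k_1(P)\to F$. Specializing $\alpha$ gives $\alpha_F={z'}^*\beta\cup\Lambda$. From now on we view $(x',z')$ as a point of $Y(\Omega)$, through $F\subset\Omega$. Then
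\[
\alpha={z'}^*\beta\cup\Lambda\quad\text{in }H^{m+4}(\Omega).
\]
We have to show that the field $F'$ generated over $K$ by the coordinates of this point has transcendence degree $m+4$ over $K$.

\emph{Step 4.} By Step 2, ${z'}^*\beta$ is nonzero over each $\Omega_j$. The residue field $\kappa$ is purely transcendental over $k_1$, so Lemma \ref{lem:vanishing} shows that $v_j$ is trivial on $k_1(z')$. Put $y'_i=\lambda_i{x'_i}^2$. In the relation $\sum f_i(z')y'_i=0$, the coefficients are units for $v_j$ and the least valuation is attained at least twice. By (i), $y'_j$ and $y'_5$ are nonzero and $v_j(y'_j/y'_5)=0$. Letting $j$ vary, we obtain
\[
v^\flat(y'_j/y'_5)=0\qquad(0\leq j\leq4).
\]
Now use $v_0$. For $1\leq i\leq4$, the value $v_0(y'_i/y'_5)$ lies in $\{0\}\times\Z^4$ and is congruent modulo $2$ to $v_0(y_i/y_5)$. These four values are therefore linearly independent. The five values $v^\flat(\lambda_i)=-2v^\flat(x_i)$ are linearly independent in $\Z^5$. So the restriction of $v_0$ to $F'$ has a value group of rank nine and is trivial on $k_1(z')$. Hence $F'$ has transcendence degree at least $m+9$ over $k_1$, that is, at least $m+4$ over $K$.
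\end{proof}

\subsection{A criterion for the existence of cylinders}

Let $D\subset W$ be the prime divisor $\lambda_3t^2+\lambda_4=0$. It is isomorphic to $Y_L$, where $L=K(\sqrt{-\lambda_4/\lambda_3})$.

\begin{defn}\label{def:center}
A \emph{center} is an integral locally closed subvariety $C\subset D\cap\{x_5=0\}$ of dimension $m$ which dominates $P$, is not contained in $\{x_4=0\}$, and is stable under the involution $(t,x_4)\mapsto(-t,-x_4)$. We write $2d(C)$ for the degree of $C\to P$.

Let $\widehat W(C)$ be the blow-up along the closure $\overline C$ of the open subset of $W$ obtained by removing the singular loci of $W$ and $\overline C$. We denote by $E$ its exceptional divisor and by $\widetilde D$ the proper transform of $D$, and we put $X(C)=\widehat W(C)\setminus\widetilde D$.
\end{defn}

The prime divisors of $X(C)$ are $E$ and the prime divisors of $W$ other than $D$. The geometric generic fiber of $\widehat W(C)\to P$ is the blow-up of $\PP^1\times Q$ at $d(C)$ pairs of points $(t_0,p_i)$, $(-t_0,\bar p_i)$. Here $t_0^2=-\lambda_4/\lambda_3$, and $\bar p_i$ is obtained from $p_i$ by changing the sign of $x_4$. The bilinear form of $Q$ takes the value $-2\lambda_4x_4^2\neq0$ on $(p_i,\bar p_i)$, so the next lemma applies to each pair.

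\begin{lem}\label{lem:conics}
Let $Q$ be a smooth quadric of positive dimension over a field $M$. Let $(t_0,p)$ and $(-t_0,\bar p)$ be points of $\PP^1\times Q$ which are either both $M$-rational or conjugate over a quadratic extension. Suppose that $t_0\neq0,\infty$ and that $p$ and $\bar p$ are not orthogonal. Then the blow-up of $\PP^1\times Q$ at these points contains an open subset $\PP^1\times Q^\circ$, defined over $M$ and disjoint from the proper transform of $\{t=\pm t_0\}$. The curves $\PP^1\times\{*\}$ have degree one over $\PP^1$ and degree two with respect to $\OO_Q(1)$, and they meet each exceptional divisor once, transversally.
\end{lem}

\begin{proof}
Represent $p$ and $\bar p$ by vectors, conjugate ones in the second case. Write vectors as $up+u'\bar p+y$ with $y$ orthogonal to $p$ and $\bar p$. Put $Q^\circ=Q\cap\{uu'\neq0\}$ and $\theta=(t-t_0)/(t+t_0)$. The map
\[
\PP^1\times Q^\circ\longrightarrow\PP^1\times Q,\qquad(t,[up+u'\bar p+y])\longmapsto(t,[\theta^{-1}up+\theta u'\bar p+y])
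\]
is defined over $M$, since conjugation inverts $\theta$. It is an open immersion where $\theta\neq0,\infty$. The vector $y/u$ is a coordinate system on $Q\cap\{u\neq0\}$ centered at $p$, and near $\theta=0$ the map reads $(\theta,y/u)\mapsto(\theta,\theta y/u)$. This is the chart of the blow-up complementary to the proper transform of $\{\theta=0\}$. The situation at $\theta=\infty$ is symmetric, and the degrees can be read from the formula.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $C$ be a center. Suppose that every $\gamma\in\Gamma$ is a local isomorphism along $C$ and that $\gamma(C)$ is again a center. Then $X(C)$ is $\A^1$-cylindrical over $K$ if and only if $d(\gamma(C))=1$ for some $\gamma\in\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:vieta}, each $\gamma$ induces an isomorphism in codimension one from $\widehat W(C)$ to $\widehat W(\gamma(C))$, which preserves $E$ and $\widetilde D$. We are therefore free to replace $C$ by any of its translates. If $d(C)=1$, then the generic fiber of $X(C)\to P$ contains a cylinder by Lemma \ref{lem:conics}, and so does $X(C)$.

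Conversely, let $F(\tau)$ be the ruling defined by a cylinder in $X(C)$. By Proposition \ref{prop:infinity}, its point at infinity is a prime divisor of $W$. This divisor is not $D$, because its function field $F\subset K(W)$ does not contain $L$. So all closed points $w$ of $\PP^1_F$ are prime divisors of $X(C)$. For a divisor $N$ on $\widehat W(C)$, put
\[
\delta(N)=\sum_{w\in\PP^1_F}[\kappa(w):F]\,\mathrm{ord}_w(N).
\]
This defines a homomorphism $\delta:\mathrm{Cl}(\widehat W(C))\to\Z$ which is nonnegative on effective classes. It vanishes on $\widetilde D=2H_t-E$, and it takes the value $-2$ on the canonical class. Since $C$ has codimension five, the canonical class is $-2H_t-4H_x+4E$. Thus
\[
2=2\delta(H_t)+4\delta(H_x-E).
\]
The class $H_x-E$ is effective because $C\subset\{x_5=0\}$. We conclude that
\begin{equation}\label{eq:degrees}
\delta(H_t)=1,\qquad\delta(H_x)=\delta(E)=2.
\end{equation}

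Choose generators $\varphi_1,\dots,\varphi_n$ of $F/K$, and let $N$ be the least effective divisor on $\widehat W(C)$ which bounds the poles of all of them. The $\varphi_i$ are constant on $\PP^1_F$, so $\delta(N)=0$. Write
\[
N\sim\sum_{i=1}^ma_iH_i+bH_x+cH_t-eE.
\]
Restriction to a general quadric $\{t\}\times Q$ shows that $b$ is well defined and nonnegative. Translate $C$, the cylinder and the $\varphi_i$ by an element of $\Gamma$ so that $b$ is as small as possible. The equalities \eqref{eq:degrees} hold for the translated data too. By \eqref{eq:vieta}, the involution $\sigma_i$ replaces $b$ by $b+2a_i$. Hence all the $a_i$ are nonnegative, and $\delta(N)=0$ gives
\begin{equation}\label{eq:ineq}
2b+c-2e\leq0.
\end{equation}

Consider now a general point $o$ of the five-dimensional geometric generic fiber of $\widehat W(C)\to P$. For each $i\leq d(C)$, Lemma \ref{lem:conics} applied to the pair $(p_i,\bar p_i)$ provides a complete irreducible curve $\ell_i$ through $o$, with degrees $1,2,2$ against $H_t,H_x,E$. These curves are distinct, since over $t=t_0$ they meet different exceptional divisors. None of them lies in $N$, and $N\cdot\ell_i\leq0$ by \eqref{eq:ineq}. So they are disjoint from $N$, and the map $\varphi=(\varphi_1,\dots,\varphi_n)$ is constant on each of them.

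The field $F$ has transcendence degree $m+4$ over $K$. So the differential of $\varphi$ along the fiber has rank at least four at $o$, and the level set of $\varphi$ through $o$ is locally contained in a smooth curve. There is therefore only one curve $\ell_i$, that is, $d(C)=1$.
\end{proof}

\section{Families attached to systems of equations}

\begin{defn}\label{def:system}
Fix \emph{parameters} $s=(s_1,\dots,s_r)$ and a finite, possibly empty, list $T$ of further indeterminates. A \emph{system} consists of unknowns $v_1,\dots,v_p$, a subset $I_i$ of the variables $s,T$ for each unknown $v_i$, and finitely many polynomials $\Phi_l\in\Z[s,T,v]$.

Given a field $k$ and a point $s\in k^r$, let $R_i\subset k[T]$ be the subring generated by the values of the variables in $I_i$. The system is \emph{solvable at $s$} if the $\Phi_l$ have a common zero in $R=R_1\times\dots\times R_p$.
\end{defn}

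For instance, an unknown with $I_i=\emptyset$ ranges over $\Z$. Both theorems of the introduction follow from the next one.

\begin{thm}\label{thm:systems}
For every system there is a smooth quasi-projective morphism $X\to\A^r_\Q$, with geometrically integral and rational fibers, having the following property. For every field $k$ and every $s\in k^r$, the fiber $X_s$ is $\A^1$-cylindrical over $k$ if and only if the system is solvable at $s$.
\end{thm}

The proof occupies the rest of this section. After introducing new unknowns for products, we may assume that each $\Phi_l$ has degree at most two in $v$. We write $\Phi_l(v,a)$ for the quadratic form with $\Phi_l(v,1)=\Phi_l(v)$.

\subsection{The range of the unknowns as an orbit}

To a symmetric $p\times p$ matrix $(c_{ij})$ with zero diagonal we attach the quadratic form and the reflections
\[
q(v)=\sum_iv_i^2-\sum_{i<j}c_{ij}v_iv_j,\qquad r_i(v)=v+\Big(\sum_jc_{ij}v_j-2v_i\Big)e_i,
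\]
where $e_1,\dots,e_p$ is the standard basis. Let $G$ be the group of affine transformations generated by the $r_i$ and the translations by the $e_i$.

\begin{lem}\label{lem:orbit}
After adding unknowns which do not occur in the equations, we can choose the $c_{ij}$ among $0$, $1$ and the variables $s,T$ so that, for every $s\in k^r$, the $G$-orbit of the origin is $R$.
\end{lem}

\begin{proof}
For each original index $i$, add an index $i'$ and one index $i_u$ for each $u\in I_i$, all with the same set of variables $I_i$. Call these indices, together with $i$, a block. Put $c_{ii'}=c_{ii_u}=1$ and $c_{i'i_u}=u$, complete by symmetry, and let all other entries be zero.

The orbit of the origin is the smallest additive group $O$ which contains the $e_j$ and is stable under the $r_j$. Clearly $O\subset R$. Put $O_j=\{\rho\mid\rho e_j\in O\}$. For $h\neq j$ we have $r_h(\rho e_j)-\rho e_j=c_{hj}\rho e_h$, so $c_{hj}O_j\subset O_h$. The entries equal to $1$ show that the groups $O_j$ in a block coincide. This common group contains $1$ and is stable under multiplication by each $u\in I_i$. Hence it contains $R_i$.
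\end{proof}

\subsection{Construction of the family}

Take $m=4p$. We name the coordinates of $P$ as $z_{\epsilon,i}$ and $z^*_{\epsilon,i}$, for $\epsilon\in\{1,2\}$ and $1\leq i\leq p$, and we let $\zeta_\epsilon$ be the vector with entries $z_{\epsilon,i}-z^*_{\epsilon,i}$. Put
\[
f_0=q(\zeta_1)+q(\zeta_2),\qquad f_\epsilon=-\sum_{i=1}^pz_{\epsilon,i}\quad(\epsilon=1,2).
\]
Let $S=\A^r_\Q$. Let $B$ be the split torus over $\Q$ whose coordinates are the variables $T$, $g_I$, $\lambda_1,\dots,\lambda_5$, one variable $\mu_l$ for each equation, and one variable $\nu_i$ for each unknown. Equation \eqref{eq:Y} defines a hypersurface
\[
\mathcal W\subset S\times B\times\PP^1\times\PP^5\times P.
\]
Its fibers over $S$ are geometrically integral, and they are rational because one can solve for $\lambda_5$. Let $\mathcal D\subset\mathcal W$ be the divisor $\lambda_3t^2+\lambda_4=0$. In the chart $x_0=1$, $z\in\A^m$, define $\mathcal A\subset\mathcal D$ by
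\[
x_5=0,\qquad x_1-x_2=1,\qquad x_3-tx_4=1.
\]
On this locus, \eqref{eq:Y} reads
\begin{equation}\label{eq:A}
\lambda_3(x_3+tx_4)=-(f_0+\lambda_1f_1x_1^2+\lambda_2f_2x_2^2).
\end{equation}
So $\mathcal A$ is an affine space, with coordinates $z$ and $a=x_1+x_2$, over $S\times B'$, where $B'\to B$ is the double cover given by $t$. Note that $x_1^2-x_2^2=a$ on $\mathcal A$. Consider on $\mathcal A$ the functions
\[
\xi=\frac{\zeta_1}{\lambda_1}-\frac{\zeta_2}{\lambda_2},\qquad\Psi=a+\sum_i\nu_i\xi_i+\sum_l\mu_l\Phi_l(\xi,a),
\]
and let $\mathcal C=\{\Psi=0,\ \xi_1\neq0\}\subset\mathcal A$. It is smooth over $S$, because $\partial\Psi/\partial\nu_1=\xi_1$. It lies in the locus where $\mathcal W$ and $\mathcal D$ are smooth over $S$, because $x_3$ and $x_4$ do not both vanish on $\mathcal A$.

Remove $\overline{\mathcal C}\setminus\mathcal C$ from the smooth locus of $\mathcal W\to S$, blow up $\mathcal C$, and remove the proper transform of $\mathcal D$. We call the result $X$. The morphism $X\to S$ is smooth and quasi-projective, the blow-up commutes with passage to the fibers, and these fibers are geometrically integral and rational.

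\subsection{Cylinders in the fibers}

Fix $s\in k^r$. We are in the setting of Section \ref{sec:quadric}, with $k_0=k(T,\mu,\nu)$ and $K=k(B)$. The generic fibers over $B_k$ of $\mathcal W_s$ and $\mathcal D_s$ are $W$ and $D$, and that of $\mathcal A_s$ is $A=\mathrm{Spec}\,L[z,a]$.

The polynomial $\Psi$ has degree one in the variables $\mu,\nu$, and its coefficients include the coprime polynomials $a$ and $\xi_1$. By Gauss's lemma, it is irreducible in $L[z,a]$. Let $C=\{\Psi=0\}\subset A$.

\begin{lem}\label{lem:translates}
Every $\gamma\in\Gamma$ is a local isomorphism along $C$, and $\gamma(C)$ is a center. Moreover, $d(\gamma(C))=1$ for some $\gamma$ if and only if the system is solvable at $s$.
\end{lem}

\begin{proof}
Along $A$, the leading coefficient of \eqref{eq:Y} in each coordinate of $P$ equals $1$. So the Vieta involutions are regular near $A$. They fix $t$ and $x$, hence they restrict to automorphisms of $A$ fixing $a$. This proves the first assertion.

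On $A$, the involutions in the variables $z^*_{\epsilon,i}$ and $z_{\epsilon,i}$ fix $\zeta_{3-\epsilon}$. They send $\zeta_\epsilon$ to
\[
r_i(\zeta_\epsilon)\qquad\text{and}\qquad r_i(\zeta_\epsilon)+\lambda_\epsilon x_\epsilon^2e_i
\]
respectively. So $\Gamma$ acts on the pair of vectors $\zeta_\epsilon/\lambda_\epsilon x_\epsilon^2$ through the whole group $G\times G$. Thus, for $\gamma\in\Gamma$,
\[
\gamma^*\xi=\xi^0+x_1^2\rho_1-x_2^2\rho_2,
\]
where $\xi^0$ is a vector of linear forms in $z$ with coefficients in $k(T,\lambda_1,\lambda_2)$. By Lemma \ref{lem:orbit}, the pairs $(\rho_1,\rho_2)$ which occur are exactly the elements of $R\times R$.

The translate $\gamma^{-1}(C)$ is defined by the irreducible polynomial $\gamma^*\Psi$. As the $\mu_l$ and $\nu_i$ are independent variables, the degree $d$ of $\gamma^*\Psi$ in $a$ is the largest of the degrees in $a$ of the polynomials $a$, $\gamma^*\xi_i$ and $\Phi_l(\gamma^*\xi,a)$. In particular $d\geq1$, so $\gamma^{-1}(C)$ dominates $P$, with degree $2d$.

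This translate has dimension $m$, lies in $D\cap\{x_5=0\}$, and is stable under $(t,x_4)\mapsto(-t,-x_4)$. At its generic point, $a$ is algebraic over the field generated by $k$, $z$ and the coordinates of $B$ other than $\lambda_3$. If $x_4$ vanished there, then $x_3=1$, and \eqref{eq:A} would make $\lambda_3$ algebraic over the same field. This is absurd. So $\gamma^{-1}(C)$ is a center, and $d(\gamma^{-1}(C))=d$.

The coefficient of $a^2$ in $\gamma^*\xi$ is $(\rho_1-\rho_2)/4$. Hence $d=1$ forces $\rho_1=\rho_2$. When $\rho_1=\rho_2=\rho$, we have $\gamma^*\xi=\xi^0+a\rho$, and the coefficient of $a^2$ in $\Phi_l(\gamma^*\xi,a)$ is $\Phi_l(\rho,1)$. So $d=1$ if and only if $\rho_1=\rho_2$ is a solution of the system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:systems}]
The coordinates of $B$ are invertible functions on $X_s$, so they are constant along the affine lines of any cylinder. By Lemma \ref{lem:valuative}, $X_s$ is therefore cylindrical over $k$ if and only if the generic fiber of $X_s\to B_k$ is cylindrical over $K$. Before blowing up, we removed from the normal variety $W$ only singular points and points of $D\cap\{x_5=0\}$. So this generic fiber has the same prime divisors as $X(C)$. The theorem now follows from Proposition \ref{prop:criterion} and Lemma \ref{lem:translates}.
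\end{proof}

\section{Proof of Theorem \ref{thm:fields}}

\subsection{Fields of infinite transcendence degree}

Here the argument of \cite[\S 3]{DK} applies, and we recall it. Shrink $S$ so that all closed fibers are cylindrical, and descend $f$ to a morphism $X_0\to S_0$ over a finitely generated subfield $k_0\subset k$. Under a), there is a $k_0$-embedding $k_0(S_0)\to\overline k$. It defines a point $\mathrm{Spec}\,\overline k\to S$ whose image is closed. The generic fiber of $X_0\to S_0$ thus becomes cylindrical over some extension of $k_0(S_0)$. Spreading out the cylinder and specializing at a closed point, we may take this extension to be finite. Composing it with $k(S)$ gives b).

\subsection{Fields of finite transcendence degree}

Let $\theta_1,\dots,\theta_r$ be a transcendence basis of $k$ over $\Q$, where $r\geq0$. Consider the equation
\begin{equation}\label{eq:algebraic}
s\,v_0+\sum_{i=1}^r(\theta_i-n_i)v_i=1+n_{r+1}^2+n_{r+2}^2+n_{r+3}^2+n_{r+4}^2,
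\end{equation}
with parameters $(\theta,s)$ and unknowns $v_i\in\Z[\theta,s]$ and $n_i\in\Z$.

Suppose that $s\neq0$ is algebraic over $k$, hence over $\Q(\theta)$. Its minimal polynomial gives $v_0\in\Z[\theta,s]$ and a nonzero polynomial $h$ with integer coefficients such that $sv_0=h(\theta)$. Choose $n\in\Z^r$ with $h(n)\neq0$, and change signs so that $h(n)>0$. The difference $h(\theta)-h(n)$ lies in the ideal generated by the $\theta_i-n_i$, and $h(n)-1$ is a sum of four squares. So \eqref{eq:algebraic} is solvable.

Suppose instead that $s$ is transcendental over $k$. A solution of \eqref{eq:algebraic} would be an identity of polynomials in $\theta$ and $s$. Substituting $s=0$ and $\theta_i=n_i$ would make its left side zero and leave its right side positive. So there is no solution.

Pull back the family of Theorem \ref{thm:systems} along the map $S=\A^1_k\setminus\{0\}\to\A^{r+1}_\Q$, $s\mapsto(\theta,s)$. We get a smooth quasi-projective family $X\to S$ of rational varieties. Each closed fiber is cylindrical over its residue field, while the generic fiber is not cylindrical over any extension of $k(S)$. So b) fails.

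\subsection{Projective fibers}

By resolution of singularities, after shrinking $S$, we can write $X=\overline X\setminus\Delta$, where $\overline X\to S$ is smooth and projective and $\Delta$ is a divisor containing no fiber. Let $h$ be the canonical section of $\OO(\Delta)$. Let $X'\to\overline X$ be the projective Weierstrass fibration
\[
y^2=x^3+h^6,
\]
where $x$ and $y$ are the fiber coordinates of $\OO(2\Delta)$ and $\OO(3\Delta)$. The fibers of $X'\to S$ are hypersurfaces in smooth varieties, singular only along the locus $x=y=h=0$ of codimension two. So they are normal and projective.

Let $J$ be the elliptic curve $y^2=x^3+1$. The functions $x/h^2$ and $y/h^3$ identify the part of $X'$ over $X$ with $X\times J$. Hence the closed fibers of $X'\to S$ are cylindrical.

Suppose that $X'_M$ contains a cylinder for some extension $M$ of $k(S)$, and let $F(\tau)$ be its ruling. Every rational map from $\A^1_F$ to $J$ is constant, so $M(J)\subset F$. The function $x/h^2\in M(J)$ has a pole along each prime divisor of $X'_M$ lying over $\Delta$. So none of these divisors is a closed point of $\A^1_F$. By Lemma \ref{lem:valuative}, $X_{M(J)}$ is then cylindrical over $M(J)$, contrary to the previous subsection. This completes the proof of Theorem \ref{thm:fields}.\qed

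\section{Proof of Theorem \ref{thm:loci}}

We use the following theorem of Denef \cite{De}: every recursively enumerable relation on the polynomial ring $\Z[U]$ in one variable is Diophantine over $\Z[U]$. That is, it is a projection of the set of solutions in $\Z[U]$ of a finite system of polynomial equations with coefficients in $\Z[U]$.

Let $P_{n,0},P_{n,1},\ldots\in\Z[T_1,\dots,T_r]$ be the finitely many equations of $V_n$, and put $P_n=\sum_jP_{n,j}T_0^j$. Then $s\in V_n$ if and only if $P_n(T_0,s)=0$. Compute an integer $N_n\geq2$ larger than the total degree of $P_n$. The set $\mathcal R$ of all tuples
\[
(\pi,u,u_0,\dots,u_r)=\big(P_n(U,U^{N_n},\dots,U^{N_n^r}),\ U^{N_n-1},\ U,\ U^{N_n},\ \dots,\ U^{N_n^r}\big),\qquad n\geq1,
\]
is recursively enumerable, hence Diophantine over $\Z[U]$.

Write $T=(T_0,\dots,T_r)$ and let $T'=(T'_0,\dots,T'_r)$ be further indeterminates. We impose the following conditions on unknowns $\pi,u,u_i\in\Z[U]$, $\Pi\in\Z[T]$ and $\Pi'\in\Z[T',U]$:
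\begin{enumerate}
\item $(\pi,u,u_0,\dots,u_r)\in\mathcal R$;
\item $u\Pi-\Pi'$ lies in the ideal of $\Z[T,T',U]$ generated by the $T'_i-UT_i$;
\item $\Pi-\pi$ lies in the ideal of $\Z[T,U]$ generated by the $T_i-u_i$;
\item $\Pi$ lies in the ideal of $\Z[s,T]$ generated by $T_1-s_1,\dots,T_r-s_r$.
\end{enumerate}
With additional unknowns for the Diophantine definition of $\mathcal R$ and for the ideal memberships, these conditions form a system in the sense of Definition \ref{def:system}.

Condition (1) selects an index $n$. The existence of $\Pi'$ satisfying (2) means that $U^{N_n-1}\Pi$ belongs to $\Z[UT_0,\dots,UT_r,U]$, that is, that $\Pi$ has total degree less than $N_n$. Condition (3) says that $\Pi$ and $P_n$ agree after the substitution $T_i=U^{N_n^i}$. By uniqueness of expansions in base $N_n$, conditions (2) and (3) together are equivalent to $\Pi=P_n$. Finally, (4) says that $P_n(T_0,s)=0$.

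So the system is solvable at $s$ if and only if $s\in\bigcup_nV_n(k)$, and Theorem \ref{thm:loci} follows from Theorem \ref{thm:systems}.\qed

\end{document}
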